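\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\begin{proof}}
\newcommand{\ep}{\end{proof}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MB}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Dhat}{\hat{\Delta}}
\newcommand{\AUF}{A_u(F)}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Martin boundaries of the duals of free unitary quantum groups beyond finite range}
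\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G=\AUF$ be any free unitary quantum group, $U_2^+$ included. For an arbitrary irreducible invariant random walk on $\hat G$ we give a necessary and sufficient condition, in terms of the classical walk on $\Irr(G)$, for the Martin compactification to be the Vaes--Vander Vennet compactification. We show that the condition holds whenever the ratio of the step distribution to its Green function is $o(n^{-2})$ on words of length $n$, in particular for all measures with superexponential tails. The exponent $2$ is optimal, and no single exponential moment is sufficient.
\end{abstract}

\maketitle

\section*{Introduction}

When a random walk on a tree has bounded jumps, its Martin boundary is, under natural assumptions, the space of ends. This goes back to Dynkin and Malyutov~\cite{DM} and Derriennic~\cite{D} for free groups and to Picardello and Woess~\cite{PW} for inhomogeneous walks. Ancona~\cite{A} extended it to hyperbolic graphs. Unbounded jumps are more delicate. Isotropic walks on trees were analyzed by Cartwright and Sawyer~\cite{CS}. For general measures on hyperbolic groups, Gou\"ezel~\cite{G} proved that superexponential tails guarantee the expected answer, while exponential tails do not.

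The boundary theory of invariant random walks on discrete quantum groups is due to Izumi~\cite{I} and Neshveyev and Tuset~\cite{NT1}. Quantum end compactifications were constructed by Vaes and Vergnioux~\cite{VV} for the duals of free orthogonal quantum groups, and by Vaes and Vander Vennet~\cite{VVV} for the duals of the free unitary quantum groups $\AUF$. Malacarne and Neshveyev~\cite[Theorem~3.1]{MN} proved that the latter compactification~$\BB$ is the Martin compactification under two assumptions: $F$ is not a unitary $2$-by-$2$ matrix, and the generating measure $\mu$ on $\Irr(\AUF)$ has finite support. As far as we know, this is the strongest result to date.

In this paper we remove the first assumption and determine how far the second can be relaxed. Let $G_P$ be the Green function of the classical walk on the tree $\Irr(\AUF)$. We show in Theorem~\ref{thm:main} that, for every $F$, the Martin compactification equals $\BB$ as soon as
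$$
\frac{\mu(r)}{G_P(e,r)}=o(|r|^{-2}).
$$
This covers all measures with superexponential tails, and also some measures with polynomial tails. One would like to have no assumption on $\mu$ at all, but then the statement is false. By Theorem~\ref{thm:sharp} it can fail when the above ratio is $O(|r|^{-2}\log^2|r|)$, even if $\mu$ has an exponential moment of any prescribed order. We do not know what happens inside the remaining logarithmic gap. What does hold for all generating measures is a reduction to the classical walk, Theorem~\ref{thm:criterion}. If $F$ is not a unitary $2$-by-$2$ matrix, it says that the quantum Martin compactification is $\BB$ if and only if the classical one is the end compactification. In the remaining case one must add exponential decay of the Green function along the words $(\alpha\beta)^n$.

The proof in~\cite{MN} treats each spectral subspace as an exponentially small perturbation of the classical walk, and the required estimates degenerate for unitary $2$-by-$2$ matrices. We return instead to the strategy of~\cite{NT1,VV}, which expresses the quantum Martin kernel through ratios of the Green function. To handle $\BB$ we adapt the Toeplitz algebra picture that Habbestad and Neshveyev~\cite{HN} developed in the orthogonal case. The classical problem is then solved by a coupling argument for Doob transforms, which needs only a weak form of Ancona's inequality. That argument also applies to free groups, where it extends Gou\"ezel's identification of the Martin boundary.

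\section{Preliminaries}\label{s1}

\subsection{Free unitary quantum groups}

We use the conventions of~\cite{MN,NT}. Let $G=\AUF$ be the quantum group of Van Daele and Wang~\cite{VDW}, where $F$ is an invertible matrix of size at least $2$ normalized by
$$
\Tr(F^*F)=\Tr((F^*F)^{-1})=q+q^{-1},\qquad 0<q\le1.
$$
The value $q=1$, which corresponds to unitary $2$-by-$2$ matrices, is allowed throughout.

By Banica's theorem~\cite{B}, $I=\Irr(G)$ is the free monoid on two letters $\alpha,\beta$, with unit $e$. Conjugation is the anti-automorphism exchanging the letters, and
\begin{equation}\label{eq:fusion}
x\otimes y\cong\bigoplus_{x=x_0v,\ y=\bar vy_0}x_0y_0.
\end{equation}
We write $N^t_{rs}\in\{0,1\}$ for the multiplicity of $t$ in $r\otimes s$. Frobenius reciprocity gives $N^t_{rs}=N^r_{t\bar s}$. If $x_1,\dots,x_j$ are the maximal alternating subwords of $x$, then $\dim_q(x)=\prod_i[|x_i|+1]_q$, where $[n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}$. Hence
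\begin{equation}\label{eq:dim}
\max\{|x|+1,\ q^{-|x|},\ 2^j\}\le\dim_q(x)\le(q+q^{-1})^{|x|}.
\end{equation}

We make $I$ a tree by joining $x$ to $\alpha x$ and $\beta x$, and denote its metric by $d$. Note that $d(s,t)\le|r|$ whenever $t\prec r\otimes s$. The end compactification $\bar I=I\cup\partial I$ is obtained by adding the words that are infinite to the left. We regard $C(\bar I)$ as a subalgebra of $\ell^\infty(I)$. It is the closed span of the indicator functions of the branches $\Delta_x=\{yx:y\in I\}$. For a nonempty word $t$, finite or infinite, $t^-$ denotes $t$ with its last (rightmost) letter removed.

\subsection{Quantum random walks}

Let $\Gamma=\hat G$, so that $\ell^\infty(\Gamma)=\ell^\infty\text{-}\bigoplus_{t\in I}B(H_t)$. The algebras $c_0(\Gamma)$ and $c_c(\Gamma)$ are the corresponding $c_0$- and algebraic direct sums, and $I_t$ is the unit of $B(H_t)$. Let $\Dhat$ be the comultiplication. For a finite dimensional unitary representation $U$ of $G$ put
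$$
\Dhat_U=(\iota\otimes\pi_U)\Dhat\colon\ell^\infty(\Gamma)\to\ell^\infty(\Gamma)\otimes B(H_U).
$$
Thus $\Dhat_U(b)_t$ acts as $b_s$ on every copy of $H_s$ in $H_t\otimes H_U$, and $\Dhat_{U\otimes V}=(\Dhat_U\otimes\iota)\Dhat_V$. A subalgebra $B\subset\ell^\infty(\Gamma)$ is \emph{translation invariant} if $\Dhat_U(B)\subset B\otimes B(H_U)$ for all $U$. It suffices to check this for $U=\alpha,\beta$.

Let $\phi_s$ be the $G$-invariant state on $B(H_s)$. On intertwiners, $\phi_s\otimes\iota$ is the normalized categorical partial trace. A probability measure $\mu$ on $I$ defines the Markov operator $P_\mu=\sum_s\mu(s)(\phi_s\otimes\iota)\Dhat$, whose restriction to $\ell^\infty(I)$ is a classical walk $P$ with transition probabilities
$$
p(s,t)=\sum_r\mu(r)N^t_{rs}\frac{\dim_q(t)}{\dim_q(r)\dim_q(s)}.
$$
The measure is \emph{generating} if $P$ is irreducible. It is then transient, by Lemma~\ref{lem:basic} below. The classical Green and Martin kernels are $G_P(s,t)=\sum_np^{(n)}(s,t)$ and $K_P(s,t)=G_P(s,t)/G_P(e,t)$.

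Put $\check\mu(s)=\mu(\bar s)$, and for $b\in c_c(\Gamma)$ define
$$
G_{\check\mu}(b)=\sum_{n\ge0}P_{\check\mu}^n(b),\qquad K_{\check\mu}(b)=G_{\check\mu}(I_e)^{-1}G_{\check\mu}(b)\in\ell^\infty(\Gamma).
$$
The \emph{Martin compactification} $\MB$ is the C$^*$-algebra generated by $c_c(\Gamma)$ and $K_{\check\mu}(c_c(\Gamma))$. It is unital and translation invariant~\cite{NT1}. The \emph{Martin boundary} is $\MB/c_0(\Gamma)$. We have, see~\cite[Section~3]{MN},
\begin{equation}\label{eq:dual}
G_{\check\mu}(I_s)I_t=\frac{\dim_q(s)^2}{\dim_q(t)^2}G_P(s,t)I_t,\qquad K_{\check\mu}(I_s)=\dim_q(s)^2K_P(s,\cdot).
\end{equation}

\subsection{Green functions on the fusion algebra}\label{ss:green}

Define the convolution of nonnegative functions on $I$ by $(f*f')(t)=\sum_{r,s}N^t_{rs}f(r)f'(s)$. To a function $m\ge0$ we associate the matrix $A(s,t)=\sum_rm(r)N^t_{rs}$ and the Green functions
\begin{equation}\label{eq:g}
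g=\sum_{n\ge0}m^{*n},\qquad g(s,t)=\sum_{n\ge0}A^n(s,t)=(g*\delta_s)(t)=\sum_{r\prec t\otimes\bar s}g(r).
\end{equation}
In particular $g(e,t)=g(t)$ and $g(t,e)=g(\bar t)$. By~\eqref{eq:fusion}, the matrix $(N^t_{rs})_{s,t}$ is a sum of $|r|+1$ partial isometries of $\ell^2(I)$, so
\begin{equation}\label{eq:norm}
\|A^n\|\le\sum_rm^{*n}(r)(|r|+1).
\end{equation}
Splitting paths at their first visit to $y$ gives $g(s,y)g(y,t)\le g(y,y)g(s,t)$. As $g(x)\le g(y,xy)$, we obtain
\begin{equation}\label{eq:super}
g(x)g(y)\le g(y,y)g(xy).
\end{equation}

Except in Section~\ref{s5}, we take $m=\mu/\dim_q$ for a generating probability measure $\mu$. Then
$$
g(s,t)=\frac{\dim_q(s)}{\dim_q(t)}G_P(s,t).
$$
A function $h>0$ is called \emph{superharmonic} if $Ah\le h$, and \emph{harmonic} if $Ah=h$. The function $g(\cdot,z)$ is superharmonic, with $Ag(\cdot,z)=g(\cdot,z)-\delta_z$. The letters $C$ and $c$ will denote positive constants that may depend on $q$ and $\mu$ and may change from line to line.

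\begin{lemma}\label{lem:basic}
There are $\lambda,\delta\in(0,1)$ with the following properties.
\begin{enumerate}
\item $\|A^n\|\le C\lambda^n$. Consequently $g\in\ell^2(I)$ and $g(t)\le C/\dim_q(t)$.
\item For all $s,t$ there is $n$ with $A^n(s,t)\ge\delta^{d(s,t)}$. Consequently $h(s)\ge\delta^{d(s,t)}h(t)$ for every superharmonic function $h$.
\item $\delta\le g(ta)/g(t)\le\delta^{-1}$ for every word $t$ and letter $a$.
\end{enumerate}
\end{lemma}

\bp
(1) The function $m^{*n}\dim_q$ is a probability measure, and for some $n$ it charges $\alpha^2$. Since $\dim_q(\alpha^2)\ge4>|\alpha^2|+1$, formulas~\eqref{eq:dim} and~\eqref{eq:norm} give $\|A\|\le1$ and $\|A^n\|<1$ for this $n$. The last claim follows from $G_P(e,t)\le G_P(t,t)=g(t,t)\le C$.

(2), (3) Choose $\delta$ so that each letter $a$ satisfies $m^{*n}(a)\ge\delta$ for some $n$. If $s$ and $t$ are adjacent, then $t\prec a\otimes s$ for a letter $a$, and (2) follows by concatenating paths. For (3), use $g*m^{*n}\le g$ together with $ta\prec t\otimes a$ and $t\prec ta\otimes\bar a$.
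\ep

\section{The topological boundary for arbitrary \texorpdfstring{$F$}{F}}\label{s2}

For a word $x=x_1\dots x_n$, realize $H_x$ as the unique subspace of class $x$ in $H_{x_1}\otimes\dots\otimes H_{x_n}$, and let $p_x$ be the projection onto it. Then $H_{yx}\subset H_y\otimes H_x$. Following~\cite{VVV}, define $\psi_{yx,x}\colon B(H_x)\to B(H_{yx})$ by $\psi_{yx,x}(T)=p_{yx}(1\otimes T)p_{yx}$, and put
$$
\BB=\Big\{b\in\ell^\infty(\Gamma):\ \sup_{y\in I}\|b_{yx}-\psi_{yx,x}(b_x)\|\to0\ \text{ as }|x|\to\infty\Big\}.
$$
This is a closed subspace containing $c_0(\Gamma)$, and $\BB\cap\ell^\infty(I)=C(\bar I)$. For $q<1$ it is a C$^*$-algebra by~\cite[Theorem~3.2]{VVV}. We give a proof valid for all $q$, modeled on the treatment of Temperley--Lieb subproduct systems in~\cite{HN}. It also provides convenient generators.

Represent $\ell^\infty(\Gamma)$ by block diagonal operators on $\bigoplus_tH_t$. For $\xi\in H_x$ define the creation operator $S_\xi$ by $S_\xi\zeta=p_{tx}(\zeta\otimes\xi)$ for $\zeta\in H_t$. If $\xi'\in H_y$, then $S_\xi S_{\xi'}=S_{p_{yx}(\xi'\otimes\xi)}$.

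Put $\kappa(t)=\dim_q(t^-)/\dim_q(t)$ and $\kappa(e)=1$. If the longest alternating suffix of $t\ne e$ has length $n$, then $\kappa(t)=[n]_q/[n+1]_q$. Hence $\kappa$ is an invertible element of $C(\bar I)$, equal to $q$ at the two alternating infinite words.

Let $a$ be a letter. We have $t\otimes a\cong ta\oplus t^-$ if $t\in\Delta_{\bar a}$, and $t\otimes a\cong ta$ otherwise. Let $E_a\in\ell^\infty(\Gamma)\otimes B(H_a)$ be the projection onto the summand $t^-$ in the first case and $0$ in the second. Fix an orthonormal basis $(\xi_i)$ of $H_a$, with matrix units $e_{ij}$. Write a standard solution of the conjugate equations as $R_a(1)=\sum_i\zeta_i\otimes\xi_i$. Then $(\zeta_i)$ is a basis of $H_{\bar a}$.

\begin{lemma}\label{lem:relations}
For every $b\in\ell^\infty(\Gamma)$,
\begin{equation}\label{eq:transl}
(1-E_a)\Dhat_a(b)=\sum_{i,j}S_{\xi_i}^*bS_{\xi_j}\otimes e_{ij},\qquad
E_a\Dhat_a(b)=\sum_{i,j}\kappa S_{\zeta_i}bS_{\zeta_j}^*\otimes e_{ij}.
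\end{equation}
In particular, $S_{\xi_i}^*S_{\xi_j}=\delta_{ij}1-\kappa S_{\zeta_i}S_{\zeta_j}^*$.
\end{lemma}

\bp
The first identity restates that $\Dhat_a(b)_t$ acts as $b_{ta}$ on $H_{ta}\subset H_t\otimes H_a$. Both sides of the second vanish at $t\notin\Delta_{\bar a}$. For $t\in\Delta_{\bar a}$ consider the intertwiner
$$
V=(p_t\otimes1)(1\otimes R_a)\colon H_{t^-}\to H_t\otimes H_a,\qquad V\zeta=\sum_iS_{\zeta_i}\zeta\otimes\xi_i.
$$
The operator $V^*V$ is the categorical partial trace of $p_t\in B(H_{t^-}\otimes H_{\bar a})$. It is a scalar, and taking the full trace shows that this scalar is $\kappa(t)^{-1}$. Hence $(E_a\Dhat_a(b))_t=\kappa(t)Vb_{t^-}V^*$, as claimed. The last assertion is the case $b=1$.
\ep

\begin{proposition}\label{prop:B}
For every $q\in(0,1]$, the space $\BB$ is a translation invariant C$^*$-algebra. It is the smallest such algebra containing $C(\bar I)$ and the matrix entries of $E_\alpha$ and $E_\beta$.
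\end{proposition}

\bp
For $T\in B(H_x)$ let $\Psi_x(T)$ have components $\psi_{yx,x}(T)$ on $\Delta_x$ and $0$ elsewhere. The maps $\psi$ form an inductive system, so $\Psi_x(T)\in\BB$. The element $T\in c_c(\Gamma)$ equals $\Psi_x(T)-\sum_a\Psi_{ax}(\psi_{ax,x}(T))$, and every $b\in\BB$ is the limit of $\sum_{|x|<n}b_x+\sum_{|x|=n}\Psi_x(b_x)$. Since $\Psi_x(\xi\xi'^*)=S_\xi S_{\xi'}^*$, we conclude that
\begin{equation}\label{eq:Bspan}
\BB=\overline{\operatorname{span}}\{S_\xi S_{\xi'}^*:\ \xi,\xi'\in H_x,\ x\in I\}.
\end{equation}

Let $\TT$ be the closed span of all $S_\xi S_{\xi'}^*$ with $\xi\in H_x$, $\xi'\in H_{x'}$ and $x,x'\in I$ arbitrary. It is self-adjoint and stable under left multiplication by creation operators. It is also stable under left multiplication by $C(\bar I)$. Indeed, for $\xi\in H_x$ the operator $1_{\Delta_y}S_\xi$ equals $S_\xi$ if $x\in\Delta_y$, equals $S_\xi1_{\Delta_{y'}}=S_\xi\Psi_{y'}(1)$ if $y=y'x$, and vanishes otherwise.

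We claim that $S_{\xi_0}^*S_\xi S_{\xi'}^*\in\TT$ whenever $\xi_0\in H_a$ for a letter $a$. We use induction on the length of the word $x$ with $\xi\in H_x$, the case $x=e$ being clear. Write $S_\xi$ as a sum of products $S_{\xi_1}S_{\xi_2}$, where $\xi_1$ belongs to the space of the last letter of $x$ and $\xi_2\in H_{x^-}$. If that letter is not $a$, then $S_{\xi_0}^*S_{\xi_1}=0$. Otherwise $S_{\xi_0}^*S_{\xi_1}$ is a linear combination of $1$ and the operators $\kappa S_{\zeta_i}S_{\zeta_j}^*$, and the inductive hypothesis applies to $S_{\zeta_j}^*S_{\xi_2}S_{\xi'}^*$. This proves the claim, so $\TT$ is a C$^*$-algebra.

Compression to the block diagonal annihilates $S_\xi S_{\xi'}^*$ unless $x=x'$. Therefore $\BB=\TT\cap\ell^\infty(\Gamma)$ is a C$^*$-algebra. By~\eqref{eq:transl} it is translation invariant and contains the entries of $E_a$.

Finally, let $B$ be any algebra with the stated properties. The second identity in~\eqref{eq:transl} gives $S_\zeta BS_{\zeta'}^*\subset B$ for $\zeta,\zeta'\in H_{\bar a}$ and both letters $a$. Starting from $1\in B$ and using~\eqref{eq:Bspan}, we get $\BB\subset B$.
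\ep

\section{Identification of the Martin boundary}\label{s3}

We can now state the results. In all three, $G=\AUF$ is an arbitrary free unitary quantum group.

\begin{theorem}\label{thm:main}
Let $\mu$ be a generating probability measure on $I$ such that
\begin{equation}\label{eq:H}
\eta(n):=\sup_{t\in I}\sum_{|r|\ge n}\mu(r)K_P(r,t)=o(1/n)\quad\text{as }n\to\infty.
\end{equation}
Then $\MB=\BB$, so the Martin boundary of $\Gamma$ is $\BB/c_0(\Gamma)$. Condition~\eqref{eq:H} holds if
\begin{equation}\label{eq:H2}
\mu(r)/G_P(e,r)=o(|r|^{-2})\quad\text{as }|r|\to\infty,
\end{equation}
and in particular if $\sum_r\mu(r)L^{|r|}<\infty$ for every $L>1$.
\end{theorem}

The sum in~\eqref{eq:H} is the probability that the walk from $e$, conditioned to end at $t$, begins with a jump of length at least $n$.

\begin{theorem}\label{thm:criterion}
Let $\mu$ be any generating probability measure on $I$. Then $\MB\subset\BB$ if and only if $K_P(s,\cdot)\in C(\bar I)$ for all $s\in I$. In this case the limit $\theta=\lim_ng((\alpha\beta)^n)^{1/n}$ exists and is at most $q^2$. Moreover, $\MB=\BB$ if and only if $\theta<1$, and then the Martin compactification of $(I,P)$ is $\bar I$.

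In particular, for $q<1$ we have $\MB=\BB$ if and only if the Martin compactification of $(I,P)$ is $\bar I$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $L>1$ there is a generating probability measure $\mu$ on $I$ such that
$$
\sum_r\mu(r)L^{|r|}<\infty,\qquad \mu(r)/G_P(e,r)=O(|r|^{-2}\log^2|r|),\qquad\text{and}\qquad\MB\not\subset\BB.
$$
\end{theorem}

We start with Theorem~\ref{thm:criterion}. By~\eqref{eq:dual}, the central element $\hat g=G_{\check\mu}(I_e)$ is the function $g/\dim_q$. As in~\cite{NT1}, consider the Martin cocycle
$$
\Omega_U=(\hat g^{-1}\otimes1)\Dhat_U(\hat g).
$$
It acts on a summand $s$ of $t\otimes U$ by the scalar $\hat g(s)/\hat g(t)$, and it satisfies
\begin{equation}\label{eq:cocycle}
\Omega_{U\otimes V}=(\Omega_U\otimes1)(\Dhat_U\otimes\iota)(\Omega_V).
\end{equation}
Coassociativity gives $\Dhat_uP_{\check\mu}=(P_{\check\mu}\otimes\iota)\Dhat_u$, whence $\Omega_u=(K_{\check\mu}\otimes\iota)\Dhat_u(I_e)$. Now $\Dhat_u(I_e)$ is the projection onto the invariant vector in $H_{\bar u}\otimes H_u$, so its entries span $B(H_{\bar u})$. Therefore \emph{$\MB$ is generated by $c_c(\Gamma)$ and the entries of the operators $\Omega_u$, $u\in I$.}

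Put $\varrho(t)=g(t)/g(t^-)$ and $\varrho(e)=1$. Then $\delta\le\varrho\le\delta^{-1}$ and $\hat g(t)/\hat g(t^-)=\kappa(t)\varrho(t)$.

\begin{lemma}\label{lem:ratio}
The following conditions are equivalent: {\rm(i)} $\MB\subset\BB$; {\rm(ii)} $K_P(s,\cdot)\in C(\bar I)$ for all $s$; {\rm(iii)} $\varrho\in C(\bar I)$.
\end{lemma}

\bp
The implication (i)$\Rightarrow$(ii) follows from~\eqref{eq:dual}. For a letter $a$ we have
$$
(\Omega_a)_t=(\kappa\varrho)(ta)(1-E_a)_t+(\kappa\varrho)(t)^{-1}(E_a)_t.
$$
So (iii) gives $\Omega_a\in\BB\otimes B(H_a)$. By~\eqref{eq:cocycle} and translation invariance of $\BB$, the entries of all $\Omega_u$ then lie in $\BB$, which is (i).

Assume (ii). By~\eqref{eq:g}, the functions
\begin{equation}\label{eq:k}
k_s(t):=\dim_q(s)K_P(s,t)=\sum_{s=s_1v,\ t=t_1v}\frac{g(t_1\bar s_1)}{g(t)}
\end{equation}
belong to $C(\bar I)$. In particular so does $k_{\bar a}(t)=\varrho(ta)+1_{\Delta_{\bar a}}(t)/\varrho(t)$. Hence, for $\omega\in\partial I$, the function $\varrho$ has a limit at $\omega a$ provided that $\omega$ ends with $a$ or that $\varrho$ has a limit at $\omega$. By induction, $\varrho$ has a limit at every infinite word containing two equal adjacent letters.

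Now let $\omega$ be the alternating word ending with $w=\bar aa$, so that $\omega w=\omega$. Put $f(t)=g(tw)/g(t)$. Since $tw\otimes\bar w\cong tww\oplus tw\oplus t$, we have $k_w(tw)=f(tw)+1+1/f(t)$. Thus, with $b=k_w(\omega)-1$,
$$
f(tw)=b-1/f(t)+o(1)\quad\text{as }t\to\omega.
$$
The limit points of $f$ at $\omega$ form a compact subset of $(0,\infty)$, which the increasing map $x\mapsto b-1/x$ sends onto itself. Its minimum and maximum are therefore roots of $x^2-bx+1$. Suppose they are different. Then $b>2$ and the maximum exceeds $1$. For large $N$ and $t\in\Delta_{w^N}$, the inequality $f(t)\ge1$ now implies $f(tw)\ge1$, and there exists $t\in\Delta_{w^N}$ with $f(t)\ge1$. For this $t$ the sequence $g(tw^n)$ is nondecreasing, contradicting $g\in\ell^2(I)$.

So $f$ has a limit at $\omega$. Since $\varrho(t\bar a)=(f(t)+1)/k_{\bar a}(t\bar a)$ and $k_{\bar a}\ge\delta$, the function $\varrho$ has a limit at $\omega\bar a$. Both alternating words arise in this way, and (iii) follows.
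\ep

\bp[Proof of Theorem~\ref{thm:criterion}]
The first assertion is contained in Lemma~\ref{lem:ratio}. Assume from now on that $\varrho\in C(\bar I)$. Then $\theta$ exists and is the product of the values of $\varrho$ at the two alternating infinite words. Lemma~\ref{lem:basic}(1) and~\eqref{eq:dim} give $\theta\le q^2$.

\smallskip

Suppose that $\theta<1$. We first show that
\begin{equation}\label{eq:decay}
g(ts)\le Ce^{-c|s|}g(t)\quad\text{for all }s,t\in I.
\end{equation}
Fix $\theta_1\in(\theta^{1/2},1)$. By continuity of $\varrho$ there is $C_1\ge1$ such that $g(tx)\le C_1\theta_1^{|x|}g(t)$ for all $t$ and all alternating~$x$. If $s$ has $j$ maximal alternating subwords, then $g(s)\le g(e)C_1^j\theta_1^{|s|}$, and also $g(s)\le C2^{-j}$ by Lemma~\ref{lem:basic}(1). Using the first bound when $j/|s|$ is small and the second otherwise, we see that $g(s)$ decays exponentially in $|s|$. Next, $\log(g(ts)/g(t))$ is the sum of $\log\varrho(ts')$ over the nonempty prefixes $s'$ of $s$. By uniform continuity of $\log\varrho$, it differs from $\log(g(s)/g(e))$ by $o(|s|)$, uniformly in $t$. This proves~\eqref{eq:decay}.

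Let $\omega\ne\omega'$ be infinite words whose longest common suffix has length $N$, and let $s$ be the suffix of $\omega$ of length $n>N$. From~\eqref{eq:k}, \eqref{eq:decay} and Lemma~\ref{lem:basic}(3) we get
$$
k_s(\omega)\ge C^{-1}e^{cn},\qquad k_s(\omega')\le C(N+1)\delta^{-N}e^{-c(n-N)}.
$$
Hence the functions $k_s$ separate the points of $\partial I$. So the Martin compactification of $(I,P)$ is $\bar I$, and $C(\bar I)\subset\MB$ by the Stone--Weierstrass theorem.

For a letter $a$, consider the closed ideal $J=\{f\in C(\bar I):fE_a\in\MB\otimes B(H_a)\}$. It contains $c_0(I)$ and all functions vanishing on $\Delta_{\bar a}$. For any bounded function $f$ on $I$ and $t\in\Delta_{\bar a}$ we have
$$
\Dhat_a(f)_t=f(ta)1+(f(t^-)-f(ta))(E_a)_t,
$$
while $\Dhat_a(f)_t=f(ta)1$ for the other $t$. Since $\MB$ is translation invariant and $\Omega_a\in\MB\otimes B(H_a)$, the ideal $J$ contains the functions supported on $\Delta_{\bar a}$ and given there by
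$$
f(t^-)-f(ta)\quad(f\in C(\bar I))\qquad\text{and}\qquad\frac{\hat g(t^-)-\hat g(ta)}{\hat g(t)}.
$$
At an infinite word $\omega$ ending with $\bar a$, the functions of the first kind all vanish only if $\omega^-=\omega a$, that is, only if $\omega$ is alternating. At that point the last function equals $(1-q^2\theta)/(\kappa\varrho)(\omega)\ne0$. Therefore $1\in J$, and Proposition~\ref{prop:B} gives $\BB\subset\MB$.

\smallskip

Suppose now that $\theta=1$, so that $q=1$, and put $w=\alpha\beta$. For $u\in I$ and $n\ge|u|$, every summand of $w^n\otimes u$ has the form $w^{n-j}u$ with $0\le j\le|u|$. The ratio $\hat g(w^nu)/\hat g(w^n)$ converges, and $\hat g(w^{n+1})/\hat g(w^n)\to q^2\theta=1$. Hence all eigenvalues of $(\Omega_u)_{w^n}$ have the same limit. It follows that the distance from $b_{w^n}$ to $\C1$ tends to $0$ for every $b\in\MB$.

If the entries of $E_\alpha$ were in $\MB$, we would thus have $\|(E_\alpha)_{w^n}-1\otimes T_n\|\to0$ for some $T_n\in B(H_\alpha)$. The map $\phi_{w^n}\otimes\iota$ sends the intertwiner $(E_\alpha)_{w^n}$ to a scalar, so the $T_n$ could be taken to be scalars. This is impossible, as $(E_\alpha)_{w^n}$ is a projection different from $0$ and $1$. Hence $\MB\ne\BB$.
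\ep

What remains of Theorem~\ref{thm:main} concerns only the classical walk. The next two propositions are proved in Section~\ref{s4}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{s5}.

\begin{proposition}\label{prop:H}
Condition~\eqref{eq:H2} implies condition~\eqref{eq:H}.
\end{proposition}

\begin{proposition}\label{prop:classical}
Under condition~\eqref{eq:H}, we have $K_P(s,\cdot)\in C(\bar I)$ for all $s\in I$, and $g((\alpha\beta)^n)$ decays exponentially.
\end{proposition}

\bp[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:classical} and Theorem~\ref{thm:criterion} give $\MB=\BB$. By Proposition~\ref{prop:H} it suffices to assume~\eqref{eq:H2}. Since $G_P(e,r)\ge g(r)\ge\delta^{|r|}$, that condition holds for measures with superexponential tails.
\ep

\begin{remark}
Condition~\eqref{eq:H2} is compatible with polynomial tails. Let $\mu$ be proportional to $\dim_q$ on each sphere $\{|r|=n\}$, with total mass $\mu_n$ there, where $0<\mu_n=O(n^{-3})$. The elements $\chi_n=2^{-n/2}\sum_{|r|=n}\delta_r$ satisfy $\chi_1*\chi_n=\chi_{n+1}+\chi_{n-1}$, so we may identify $\chi_n$ with $u^n+u^{n-2}+\dots+u^{-n}$. Then $\dim_q$ becomes evaluation at a point $u_0>1$. Write $m=\sum_jm_ju^j$ and $g=\sum_jg_ju^j$. The numbers $m_ju_0^j$ form a probability measure on $\Z$ with full support and finite positive mean. By the two-sided renewal theorem~\cite[Section~XI.9]{F}, $g_ju_0^j$ has a positive limit as $j\to+\infty$. The coefficient of $\chi_n$ in $g$ is $g_n-g_{n+2}$, so $\sum_{|r|=n}G_P(e,r)$ has a positive limit too. Hence $\mu(r)/G_P(e,r)=O(|r|^{-3})$.
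\end{remark}

\section{Estimates for conditioned random walks}\label{s4}

For a superharmonic function $h$, the \emph{$h$-process} $(X_n)$ is the Markov chain with transition probabilities $A(s,t)h(t)/h(s)$, killed with the remaining probability. We write $\PP_x$ and $\EE_x$ for its law and expectation when started at $x$. An event involving $X_n$ includes the requirement that the chain be alive at time $n$. If $h$ is harmonic, the chain is never killed. If $h=g(\cdot,z)$, it can be killed only at $z$, and
\begin{equation}\label{eq:alive}
\PP_x(\text{alive at time }n)=\frac1{g(x,z)}\sum_{i\ge n}A^i(x,z).
\end{equation}
All constants below are independent of $h$ and of the vertices involved. Put $L_0=2/\delta$.

\begin{lemma}\label{lem:occupation}
For every $h$-process, all $x,y\in I$ and $R\ge0$,
\begin{equation}\label{eq:ball}
\PP_x(d(X_n,y)\le R)\le CL_0^{R+d(x,y)}\lambda^n.
\end{equation}
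The expected number of visits to the ball of radius $R$ around $y$ satisfies
\begin{equation}\label{eq:visits}
\sum_{d(w,y)\le R}g(x,w)\frac{h(w)}{h(x)}\le C(R+1).
\end{equation}
\end{lemma}

\bp
The ball has at most $3\cdot2^R$ vertices. For each of them, Lemma~\ref{lem:basic} gives
$$
\PP_x(X_n=w)=A^n(x,w)\frac{h(w)}{h(x)}\le C\lambda^n\delta^{-R-d(x,y)}.
$$
This proves~\eqref{eq:ball}. For~\eqref{eq:visits}, the strong Markov property allows us to assume that $x$ lies in the ball. The sum is then at most $\sum_n\min\{1,CL_0^{2R}\lambda^n\}$, which is $O(R+1)$.
\ep

\bp[Proof of Proposition~\ref{prop:H}]
Put $\eps(n)=\sup_{|r|\ge n}m(r)/g(r)$, which is $o(n^{-2})$ by assumption. With $h=g(\cdot,t)$ we have $\mu(r)K_P(r,t)=m(r)h(r)/h(e)$. Applying~\eqref{eq:visits} to each of the sets $\{2^jn\le|r|<2^{j+1}n\}$, we get
$$
\eta(n)\le C\sum_{j\ge0}2^jn\,\eps(2^jn)=o(1/n).\qedhere
$$
\ep

From now on we assume~\eqref{eq:H}, and we allow real arguments in $\eta$. The hypothesis controls jumps from every vertex, not only from the root.

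\begin{lemma}\label{lem:jump}
If $h=g(\cdot,z)$, then for all $x\in I$ and $n>0$,
\begin{equation}\label{eq:jump}
\sum_{d(x,w)\ge n}A(x,w)h(w)\le\eta(n)h(x).
\end{equation}
\end{lemma}

\bp
Since $w\prec r\otimes x$ implies $d(x,w)\le|r|$, the left hand side is at most
$$
\sum_{|r|\ge n}m(r)(g*\delta_r*\delta_x)(z)=\sum_tN^z_{tx}\sum_{|r|\ge n}m(r)g(r,t)\le\eta(n)\sum_tN^z_{tx}g(t)=\eta(n)g(x,z).\qedhere
$$
\ep

For $x\ne y$, let $T_{y,x}$ be the connected component of $I\setminus\{y\}$ containing $x$. We denote geodesic segments by $[x,z]$. The next lemma says that the conditioned walk cannot stay long on the wrong side of a vertex.

\begin{lemma}\label{lem:crossing}
Let $y\in[x,z]$, $y\ne x$, and let $\sigma$ be the exit time of the $g(\cdot,z)$-process from $T_{y,x}$. Then $\EE_x\sigma\le Cd(x,y)$.
\end{lemma}

\bp
As $z\notin T_{y,x}$, the chain is not killed before time $\sigma$. Put $D=d(x,y)$ and $a_n=\PP_x(\sigma>n)$. Choose $c>0$ such that $\lambda_1=\lambda L_0^c<1$, and fix $\lambda_2\in(\lambda_1,1)$.

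Leaving $T_{y,x}$ from a vertex $w$ requires a jump of length at least $d(w,y)$. So~\eqref{eq:ball} and~\eqref{eq:jump} give
$$
a_n-a_{n+1}\le\PP_x(d(X_n,y)\le cn)+\eta(cn)a_n\le CL_0^D\lambda_1^n+(1-\lambda_2)a_n
$$
for all $n\ge n_0$, where $n_0$ does not depend on $x,y,z$. In other words, $a_n\le\lambda_2^{-1}(a_{n+1}+CL_0^D\lambda_1^n)$. We iterate this inequality. By~\eqref{eq:alive}, $\lambda_2^{-j}a_{n+j}\to0$ as $j\to\infty$, so
$$
a_n\le CL_0^D\sum_{j\ge0}\lambda_2^{-j-1}\lambda_1^{n+j}\le C'L_0^D\lambda_1^n\qquad(n\ge n_0).
$$
Together with $a_n\le1$, this gives $\sum_na_n\le CD$.
\ep

We deduce a version of Ancona's inequality with a polynomial loss.

\begin{lemma}\label{lem:ancona}
If $y\in[x,z]$, then $g(x,z)\le C(1+d(x,y))\,g(x,y)g(y,z)$.
\end{lemma}

\bp
Let $\pi(D)$ be the infimum, over all triples with $y\in[x,z]$ and $d(x,y)\le D$, of the probability that the $g(\cdot,z)$-process started at $x$ visits $y$. Lemma~\ref{lem:basic}(2) gives $\pi(D)\ge\delta^{2D}$.

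Consider such a triple with $x\ne y$. By the last two lemmas, the expected number of jumps of length at least $D/2$ among the first $\sigma$ jumps is at most $CD\eta(D/2)$. This is at most $1/2$ for large $D$. If there is no such jump, then $d(X_{\sigma-1},y)\le D/2$. Thus, with probability at least $1/2$, the chain visits a vertex $w\in T_{y,x}$ with $d(w,y)\le D/2$. For this vertex we still have $y\in[w,z]$.

By the strong Markov property, $\pi(D)\ge\pi(D/2)/2$ for large $D$, and hence $\pi(D)\ge c/(1+D)$ for all $D$. It remains to note that the probability of visiting $y$ is at most $g(x,y)g(y,z)/g(x,z)$.
\ep

\begin{lemma}\label{lem:loops}
Put $\Lambda(R)=\sup_y\sum_{d(w,y)=R}g(y,w)g(w,y)$. Then $\Lambda(R)\le Ce^{-cR}$.
\end{lemma}

\bp
Let $d(w,y)=R$ and $n=\lfloor\sqrt R\rfloor$, and start the $g(\cdot,y)$-process at $w$. The probability that one of its first $n$ jumps has length at least $\sqrt R$ is at most $\sqrt R\,\eta(\sqrt R)$, which is at most $1/2$ for large $R$. If there is no such jump, the chain has not reached $y$ and is alive at time $n$. By~\eqref{eq:alive}, $g(w,y)\le2\sum_{i\ge n}A^i(w,y)$. Hence
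$$
\Lambda(R)\le2\sup_y\sum_{i\ge n}\sum_{j\ge0}A^{i+j}(y,y)\le C\lambda^{\sqrt R}.
$$

Now let $R\ge2$, $R_1=\lfloor R/2\rfloor$ and $R_2=\lceil R/2\rceil$. Apply Lemma~\ref{lem:ancona} to $g(y,w)$ and to $g(w,y)$ at the vertex of $[y,w]$ at distance $R_1$ from $y$. This gives $\Lambda(R)\le C_1R^2\Lambda(R_1)\Lambda(R_2)$. Since $R_i\ge R/3$, the function $\tilde\Lambda(R)=81C_1R^2\Lambda(R)$ satisfies $\tilde\Lambda(R)\le\tilde\Lambda(R_1)\tilde\Lambda(R_2)$. By the first part of the proof there is an integer $R_0\ge1$ with $\tilde\Lambda(R)\le e^{-1}$ for $R\ge R_0$. Induction now gives $\tilde\Lambda(R)\le e^{-R/(2R_0)}$ for all $R\ge R_0$.
\ep

Fix $\omega\in\partial I$. Let $h_1$ and $h_2$ be pointwise limits of the functions $g(\cdot,t)/g(t)$ along two sequences converging to $\omega$, and put $h=h_1+h_2$. By Lemma~\ref{lem:basic}(2), $h_1$ and $h_2$ are finite and strictly positive. Because the tail bound~\eqref{eq:jump} is uniform in $z$ and balls are finite, they are harmonic and satisfy~\eqref{eq:jump}. The same then holds for $h$. Lemma~\ref{lem:ancona} gives
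\begin{equation}\label{eq:hancona}
h(w)\le C(1+d(w,y))\,g(w,y)h(y)\quad\text{whenever }y\in[w,\omega).
\end{equation}

\begin{lemma}\label{lem:stop}
There is $D_1\ge1$ with the following property. If $D\ge D_1$, $y\in[x,\omega)$ and $d(x,y)\le D$, then the $h$-process has an almost surely finite stopping time $\tau$ such that $\EE_x\,d(X_\tau,y)^{1/2}\le D^{1/2}/4$.
\end{lemma}

\bp
If $d(x,y)\le D/64$, take $\tau=0$. Otherwise fix $L\ge1$ with $e^{-cL}<\delta^2$, where $c$ comes from Lemma~\ref{lem:loops}. Let $\tau$ be the exit time from the set
$$
\{w\in T_{y,x}:\ D/64<d(w,y)\le LD\}.
$$
By~\eqref{eq:visits}, $\EE_x\tau=O(D)$. We split the expectation into three parts.

The event $d(X_\tau,y)\le D/64$ contributes at most $D^{1/2}/8$.

Next consider the event that the last jump has length at least $D/64$. The length $J$ of a jump from any vertex satisfies $\PP(J\ge n)\le\eta(n)=o(1/n)$. Summing over dyadic ranges, we find
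$$
\EE\big[(LD)^{1/2}+J^{1/2};\ J\ge D/64\big]=o(D^{-1/2}),
$$
uniformly in the vertex. So this event contributes at most $\EE_x\tau\cdot o(D^{-1/2})=o(D^{1/2})$.

In the remaining case $X_\tau$ is a vertex $w\in T_{y,x}$ with $LD<d(w,y)\le(L+1)D$. For such $w$ we have $y\in[w,\omega)$. By~\eqref{eq:hancona} and Lemma~\ref{lem:basic}(2), the probability of this case is at most
$$
\sum_wg(x,w)\frac{h(w)}{h(x)}\le CD\,\delta^{-2D}\sum_wg(y,w)g(w,y)\le CD\,\delta^{-2D}e^{-cLD}.
$$
This is exponentially small in $D$, so the contribution is $o(1)$.
\ep

\bp[Proof of Proposition~\ref{prop:classical}]
The word $w=(\alpha\beta)^n$ is self-conjugate, so $g(w)^2=g(e,w)g(w,e)\le\Lambda(2n)$. This proves the second assertion.

For the first, it suffices to show that $h_1=h_2$ in the setting above. As $h_1(e)=h_2(e)=1$, we have to prove that $f=h_1/h$ is constant. The function $f$ takes values in $[0,1]$, and $f(X_n)$ is a martingale for the $h$-process. For integers $D\ge0$ put
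$$
\osc(D)=\sup\{|f(x)-f(x')|:\ d(x,x')\le D\},\qquad \osc(\infty)=\sup f-\inf f.
$$
Given $\eps>0$, let $D$ be a point where $\osc(D)-\eps D^{1/2}$ attains its maximum $M_\eps$.

We claim that $D<D_1$. Suppose not, and take $x,x'$ with $d(x,x')\le D$. Let $y\in[x,x']$ be the vertex where the rays $[x,\omega)$ and $[x',\omega)$ merge. Run independent $h$-processes $X$ and $X'$ from $x$ and $x'$, and stop them at the times $\tau$ and $\tau'$ given by Lemma~\ref{lem:stop}. By optional stopping,
$$
|f(x)-f(x')|\le\EE\osc\big(d(X_\tau,X'_{\tau'})\big)\le M_\eps+\eps\,\EE\big[d(X_\tau,y)^{1/2}+d(X'_{\tau'},y)^{1/2}\big]\le\osc(D)-\frac\eps2D^{1/2}.
$$
Taking the supremum over $x,x'$ gives a contradiction. Therefore $M_\eps\le\osc(D_1)$ for all $\eps$, where we take $D_1$ to be an integer. Letting $\eps\to0$, we get $\osc(\infty)=\osc(D_1)$.

On the other hand, $h$ and $(f-\inf f)h$ are nonnegative and harmonic. If $d(x,x')\le D_1$, Lemma~\ref{lem:basic}(2) therefore gives $f(x')-\inf f\ge\delta^{2D_1}(f(x)-\inf f)$. Hence $\osc(D_1)\le(1-\delta^{2D_1})\osc(\infty)$, and so $\osc(\infty)=0$.
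\ep

\begin{remark}
The fusion rules entered this section only through Lemmas~\ref{lem:basic} and~\ref{lem:jump}. Up to the value of $L_0$, the proofs apply to an irreducible random walk on a finitely generated nonabelian free group satisfying~\eqref{eq:H} or~\eqref{eq:H2}. The limit kernels at distinct ends $\omega,\omega'$ are different: as $x$ tends to $\omega$ along a ray, Lemmas~\ref{lem:ancona} and~\ref{lem:loops} show that their ratio at $x$ is $O(|x|g(e,x)g(x,e))\to0$. So the Martin boundary of such a walk is the space of ends.
\end{remark}

\section{Optimality of the assumptions}\label{s5}

We now prove Theorem~\ref{thm:sharp}. In Gou\"ezel's examples~\cite{G}, certain distant points are most likely reached by a single jump. The bound in Theorem~\ref{thm:sharp} rules this out, so we need a different mechanism. We place overlapping families of long jumps along one infinite word, in such a way that a conditioned path typically uses either all the even or all the odd families. In terms of Green functions this produces a continued fraction that diverges by oscillation, as in the Stern--Stolz theorem.

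We first construct a function $m\ge0$, with Green function $g$ as in Section~\ref{ss:green}, and normalize it at the end. We will use the following Leibniz rule. For a letter $a$ and $n\ge1$,
\begin{equation}\label{eq:leibniz}
m^{*n}(t_1at_2)=\sum_{i+j=n-1}\ \sum_{\substack{t_1=x_1y_1\\ t_2=y_2x_2}}\ \sum_{v_1,v_2\in I}m^{*i}(x_1\bar v_1)\,m(v_1y_1ay_2v_2)\,m^{*j}(\bar v_2x_2).
\end{equation}
It follows by induction from $(f*f')(t)=\sum_{t=xy}\sum_vf(xv)f'(\bar vy)$, by distinguishing whether the marked letter lies in $x$ or in $y$. Summing over $n$ gives the same identity with $g$ in place of all three powers of $m$.

\subsection{The construction}

Consider the infinite word
$$
\omega=\cdots\omega_2\omega_1=\cdots\alpha^3\beta^3\alpha^2\beta^2\alpha\beta.
$$
For $0\le i\le j$ put $\omega(i,j)=\omega_j\cdots\omega_{i+1}$, and write $f\iv ij=f(\omega(i,j))$ for a function $f$ on $I$. Let $\deg r$ be the number of letters $\alpha$ in $r$ minus the number of letters $\beta$.

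Fix $z\in(0,1/100]$ such that $\sum_{n\ge1}n^3(8z^{2/5})^n\le1$. Fix also an integer $b\ge1$, which will be specified later, and put
$$
W=2^b,\qquad\ell_k=2^k,\qquad c_k=16\ell_k,\qquad\eps_k=128b^2k^2\ell_k^{-2},
$$
$$
\RR_k=\{(p,p')\in\Z^2:\ 9\ell_k<p\le10\ell_k,\ \ 30\ell_k<p'\le31\ell_k\},\qquad\RR=\bigcup_{k\ge k_0}\RR_k.
$$
For $(p,p')\in\RR_k$, the interval $(p,p']$ contains $c_k$ and no other $c_n$, and its length lies strictly between $20\ell_k$ and $22\ell_k$. We call the words $\omega(p,p')$, $(p,p')\in\RR$, \emph{long}. We take $k_0$ so large that:
\begin{enumerate}
\item[(a)] $\sum_{k\ge k_0}2\ell_k\eps_k\le1/10$, and $\ell_k\ge2bk$ for $k\ge k_0$;
\item[(b)] every long word $r$ satisfies $|\deg r|\le|r|/2$, and each of its subwords of length greater than $\frac45|r|$ occurs only once in $\omega$.
\end{enumerate}
Condition (b) can be met because the runs among the first $N$ letters of $\omega$ have length $O(\sqrt N)$, and each word $\beta\alpha^n\beta$, $n\ge1$, occurs exactly once.

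For a function $\gamma\ge0$ on $I$, define $m_\gamma$ by $m_\gamma(\alpha)=m_\gamma(\beta)=z$,
\begin{equation}\label{eq:mgamma}
m_\gamma\iv p{p'}=\min\big\{\eps_k\gamma\iv p{p'},\ W^k\ell_k^{-2}z\,\gamma\iv p{c_k-1}\gamma\iv{c_k}{p'}\big\}\quad\text{for }(p,p')\in\RR_k,\ k\ge k_0,
\end{equation}
and $m_\gamma=0$ on all other words.

\begin{lemma}\label{lem:fixed}
There is a function $m$ whose Green function $g$ satisfies $m=m_g$ and, for all words $x,y$ and letters $a$,
$$
m(x)\le(2z)^{|x|},\qquad g(x)g(y)\le\tfrac{10}9g(xy),\qquad zg(x)\le g(xa),\,g(ax)\le2zg(x).
$$
\end{lemma}

\bp
Put $\gamma_0=\delta_e$, and let $\gamma_{N+1}$ be the Green function of $m_{\gamma_N}$. The sequence $(\gamma_N)$ is increasing. We show by induction that $\gamma=\gamma_N$ satisfies
\begin{equation}\label{eq:ind}
\gamma(e)\le10/9,\qquad\gamma(xa),\,\gamma(ax)\le2z\gamma(x).
\end{equation}
This is clear for $N=0$. Assume it for $\gamma=\gamma_N$, and write $m=m_\gamma$ and $g=\gamma_{N+1}$. By (a), long words satisfy $m(r)\le\eps(|r|)\gamma(r)$ for a function $\eps(\cdot)\ge0$ with $\sum_n\eps(n)\le1/10$. In particular $m(r)\le(2z)^{|r|}$ for all $r$. So~\eqref{eq:norm} gives $\|A\|\le1/10$, whence $g(y,y)\le10/9$. By~\eqref{eq:super}, $g(x)g(y)\le\frac{10}9g(xy)$.

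Put $g_n=\sum_{i\le n}m^{*i}$. We claim that, for all words $x,v$ and letters $a$,
$$
g_n(xav),\ g_n(vax)\le2z(3z)^{|v|}g(x).
$$
This is trivial for $n=0$. Assume it for $n$, so that $g_n(xv),g_n(vx)\le(3z)^{|v|}g(x)$ for all $x$ and $v$. By~\eqref{eq:leibniz},
$$
g_{n+1}(xav)\le\sum_{x=x_1y_1,\ v=y_2x_2}\ \sum_{v_1,v_2}g_n(x_1\bar v_1)\,m(r)\,g_n(\bar v_2x_2),\qquad r=v_1y_1ay_2v_2.
$$
The term with $r=a$ is at most $\frac{10}9z(3z)^{|v|}g(x)$. If $r$ is long, then~\eqref{eq:ind} and $\gamma\le g$ give
$$
m(r)\le\eps(|r|)(2z)^{|v_1|+1+|y_2|+|v_2|}g(y_1),
$$
so the corresponding term is at most
$$
(10/9)^2\,\eps(|r|)\,(6z^2)^{|v_1|+|v_2|}(2/3)^{|y_2|}\cdot2z(3z)^{|v|}g(x).
$$
We sum first over $|y_1|$, then over $|y_2|$, $v_1$ and $v_2$. The total is at most $\frac8{10}z(3z)^{|v|}g(x)$. As $\frac{10}9+\frac8{10}<2$, this proves the bound for $g_{n+1}(xav)$. The other bound is symmetric. Taking $v=e$ and $n\to\infty$, we get~\eqref{eq:ind} for $\gamma_{N+1}$.

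Now put $g=\sup_N\gamma_N$ and $m=m_g$. By monotone convergence, $g$ is the Green function of $m$, and the upper bounds pass to the limit. The lower bounds follow from $g\ge g*m=m*g$.
\ep

\subsection{Oscillation of the Green function}

Fix $m$ and $g$ as in Lemma~\ref{lem:fixed}. The symbol $\asymp$ will mean equality up to absolute constant factors. In particular, these factors do not depend on $b$.

For integers $0\le i<c\le j$ put
$$
\Sigma(i,c,j)=z\,g\iv i{c-1}g\iv cj+\sum_{\substack{(p,p')\in\RR\\ i\le p<c\le p'\le j}}g\iv ip\,m\iv p{p'}\,g\iv{p'}j.
$$
Call $(p,p')\in\RR$ \emph{relevant} for $(i,c,j)$ if $c\in(p,p']$ and more than $4/5$ of the interval $(p,p']$ lies in $(i,j]$.

\begin{lemma}\label{lem:cut}
We always have $g\iv ij\ge\Sigma(i,c,j)$. If $(p,p']\subset(i,j]$ for all relevant pairs, then $g\iv ij\le2\Sigma(i,c,j)$.
\end{lemma}

\bp
Apply~\eqref{eq:leibniz} to the letter of $\omega(i,j)$ in position $c$. We get
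$$
g\iv ij=\sum_{i\le i'<c\le j'\le j}\ \sum_{v_1,v_2}g(\omega(j',j)\bar v_1)\,m(r)\,g(\bar v_2\omega(i,i')),\qquad r=v_1yv_2,\quad y=\omega(i',j').
$$
The terms with $v_1=v_2=e$ add up to $\Sigma(i,c,j)$, which gives the lower bound. In general, each term is at most $(2z)^{|r|-|y|}g\iv i{i'}m(r)g\iv{j'}j$. The term in which $r$ is a letter equals $z\,g\iv i{c-1}g\iv cj$.

Consider the terms with $r$ long and $|y|\le\frac45|r|$. By Lemma~\ref{lem:fixed},
$$
g\iv i{i'}g\iv{j'}j\le z^{1-|y|}g\iv i{c-1}g\iv cj.
$$
Hence each such term is at most $(4z^{2/5})^{|r|}z\,g\iv i{c-1}g\iv cj$. There are at most $n^32^n$ of them with $|r|=n$. By the choice of $z$, their sum is at most $z\,g\iv i{c-1}g\iv cj$.

Finally, let $r=\omega(p,p')$ be long and $|y|>\frac45|r|$. By (b), $i'=p+|v_2|$ and $j'=p'-|v_1|$. So $(p,p')$ is relevant, and by assumption $i\le p$ and $p'\le j$. The term is then at most $(2z)^{2|v_1|+2|v_2|}g\iv ip\,m\iv p{p'}\,g\iv{p'}j$. Summing over $|v_1|$ and $|v_2|$ produces a factor $(1-4z^2)^{-2}\le2$.
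\ep

If $(p,p')\in\RR_k$ is relevant, then its intersection with $(i,j]$ has more than $16\ell_k$ elements, and so contains $c_k$. Thus there are no relevant pairs when $(i,j]$ contains no point $c_k$. Combining Lemmas~\ref{lem:fixed} and~\ref{lem:cut}, we obtain
\begin{equation}\label{eq:block}
\tfrac12g\iv ij\le g\iv ic\,g\iv cj\le\tfrac{10}9g\iv ij\qquad\text{for }c_{k-1}\le i\le c\le j<c_k.
\end{equation}
Put $a_k=g\iv{c_{k-1}}{c_k-1}$.

\begin{lemma}\label{lem:gain}
For $k\ge k_0$,
$$
\sum_{(p,p')\in\RR_k}g\iv{c_{k-1}}p\,m\iv p{p'}\,g\iv{p'}{c_{k+1}-1}\asymp W^kz\,a_ka_{k+1}.
$$
\end{lemma}

\bp
For $(p,p')\in\RR_k$, let $Q(p,p')$ and $u(p,p')$ be the results of dividing $g\iv p{p'}$ and $m\iv p{p'}$, respectively, by $z\,g\iv p{c_k-1}g\iv{c_k}{p'}$. Then $Q\ge1$ by Lemma~\ref{lem:cut}, and $u=\min\{\eps_kQ,W^k\ell_k^{-2}\}$ by~\eqref{eq:mgamma}. In view of~\eqref{eq:block}, we have to show that $\sum_{\RR_k}u\asymp W^k$. The upper bound is clear, as $\RR_k$ has $\ell_k^2$ elements.

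Lemma~\ref{lem:cut} and~\eqref{eq:block} give
$$
Q(p,p')\ge\frac14\sum_{(s,s')\in\RR_k:\ s\ge p,\ s'\le p'}u(s,s').
$$
Call $10\ell_k-p$ and $p'-30\ell_k-1$ the depths of $(p,p')$. They range over $[0,\ell_k)$. Put $w=\lfloor\ell_k/(2bk)\rfloor$. By (a), $w\ge\ell_k/(4bk)$, so $\eps_kw^2/4\ge2$. For $0\le\nu\le bk$, let $u_\nu$ be the minimum of $u$ over the pairs with both depths at least $\nu w$.

If both depths of $(p,p')$ are at least $(\nu+1)w$, the last sum includes the $w^2$ pairs with both depths in $[\nu w,(\nu+1)w)$. Hence $u_{\nu+1}\ge\min\{2u_\nu,W^k\ell_k^{-2}\}$. Since $u_0\ge\ell_k^{-2}$ and $2^{bk}=W^k$, we get $u_{bk}=W^k\ell_k^{-2}$. As $bkw\le\ell_k/2$, this value is taken on at least $\ell_k^2/4$ pairs.
\ep

\bp[Proof of Theorem~\ref{thm:sharp}]
Fix $n>k_0$. Put $Z_k=g\iv{c_k}{c_n-1}$ for $k<n$, and $Z_n=1/z$. Let $k_0\le k<n$ and $(p,p')\in\RR_k$. Then
$$
g\iv{p'}{c_n-1}\asymp z\,g\iv{p'}{c_{k+1}-1}Z_{k+1}.
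$$
For $k+1=n$ this is an equality. Otherwise it follows from Lemma~\ref{lem:cut}: since $p'>15\ell_{k+1}$, no pair is relevant for $(p',c_{k+1},c_n-1)$.

Next, apply Lemma~\ref{lem:cut} to $(c_{k-1},c_k,c_n-1)$, for which the relevant pairs are exactly those of $\RR_k$. Together with the previous estimate and Lemma~\ref{lem:gain}, this gives
$$
Z_{k-1}\asymp za_kZ_k+W^kz^2a_ka_{k+1}Z_{k+1}.
$$
Thus the numbers $Y_k=Z_{k-1}/(za_kZ_k)$ satisfy $Y_n=1$ and
$$
C_0^{-1}(1+W^k/Y_{k+1})\le Y_k\le C_0(1+W^k/Y_{k+1})\qquad(k_0\le k<n),
$$
with an absolute constant $C_0\ge1$.

We now choose $b$ so that $W\ge2C_0^2$. If $Y_{k+2}\le2C_0$, then $Y_{k+1}\ge W^{k+1}/(2C_0^2)$, and hence $Y_k\le2C_0$. By downward induction,
$$
Y_k\le2C_0\ \text{ if }n-k\text{ is even},\qquad Y_k\ge W^k/(2C_0^2)\ \text{ if }n-k\text{ is odd}.
$$
Fix $k\ge k_0$ with $W^k>4C_0^3$, and put $x=\omega(c_{k-1},c_k)$ and $t_n=\omega(c_k,c_n-1)$. The sequence $t_n$ converges in $\bar I$, but $g(t_nx)/g(t_n)=za_kY_k$ has no limit as $n\to\infty$. Therefore the function $t\mapsto g(t)/g(t^-)$ does not extend continuously to $\bar I$.

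It remains to normalize $m$. Put $D=q+q^{-1}$, and assume that $z$ was chosen so that also $2\sqrt{zD}\le1/(8L)$. For $1\le s\le(zD)^{-1}$ define
$$
\mu_s(r)=s^{\deg r}\dim_q(r)m(r).
$$
By~\eqref{eq:dim}, (b) and Lemma~\ref{lem:fixed}, every long word satisfies $\mu_s(r)\le(2\sqrt{zD})^{|r|}\le(8L)^{-|r|}$. So $\sum_r\mu_s(r)L^{|r|}<\infty$, and the total mass of $\mu_s$ depends continuously on $s$. This mass is less than $1$ for $s=1$. It is greater than $1$ for $s=(zD)^{-1}$, since then $\mu_s(\alpha)=1$. Hence $\mu=\mu_s$ is a probability measure for some $s$. It charges both letters, so it is generating.

The degree is additive under the fusion rules, so the Green function of $\mu/\dim_q$ is $s^{\deg}g$. It follows that $\mu(r)/G_P(e,r)=m(r)/g(r)$. On the words coming from $\RR_k$ this ratio is at most $\eps_k=O(|r|^{-2}\log^2|r|)$. Finally, the function $\varrho$ of $\mu$ differs from $g(t)/g(t^-)$ by a factor $s^{\pm1}$ depending only on the last letter of $t$. Thus $\varrho\notin C(\bar I)$, and $\MB\not\subset\BB$ by Lemma~\ref{lem:ratio}.
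\ep

\end{document}
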